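\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\uid}{\overline{\dim}_{\,\theta}}
\newcommand{\lid}{\underline{\dim}_{\,\theta}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Intermediate dimensions of fractional Brownian images]{Intermediate dimensions of fractional Brownian images: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burrell showed that the intermediate dimensions of the image of a compact set under index-$\alpha$ fractional Brownian motion are almost surely given by dimension profiles. We give a short, self-contained proof for the full range of parameters. Covering sums are bounded by capacities by choosing a finite set that maximises a single ratio. One elementary inequality then compares the capacities of a set and of its image, in both directions. The proof uses no equilibrium measures, covering theorems or truncated kernels.
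\end{abstract}

\maketitle

\section{Introduction}

The intermediate dimensions of Falconer, Fraser and Kempton \cite{ffk} lie between the Hausdorff and box dimensions. They are defined through covers whose diameters are confined to a range $[r,r^\theta]$. As with any notion of dimension, one would like to know how they change under random maps. For index-$\alpha$ fractional Brownian motion $B_\alpha:\R^n\to\R^m$ and compact $E\subset\R^n$, the Hausdorff dimension of $B_\alpha(E)$ is almost surely $\min\{m,\frac1\alpha\dim_{\textup{H}}E\}$, see \cite{kahane}. Other dimensions call for the dimension profiles that originate with Falconer and Howroyd \cite{faho}. Xiao \cite{xiao} used these for packing dimension, and Falconer \cite{fal} recast them in terms of capacities. Burrell, Falconer and Fraser \cite{bff} defined profiles for the intermediate dimensions in order to study projections, and Burrell \cite[Theorem 3.4]{burrell} proved that they determine the intermediate dimensions of $B_\alpha(E)$. Our aim is to simplify the proof of Burrell's theorem.

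The upper bound in \cite{burrell} starts from an equilibrium measure and applies \cite[Lemma 4.4]{bff}. That lemma splits the potential over dyadic annuli, distinguishes three ranges of radii and invokes the Besicovitch covering theorem. The lower bound introduces a second, truncated kernel, evaluates its expectation in three cases, and passes from energies to potentials on a set of large measure. Feng \cite{feng} extended the theorem to generalised intermediate dimensions with different kernels, in a scheme that is also built on equilibrium measures and truncation. The recent work of Daw and Attia \cite{daw} on projections likewise uses equilibrium measures and the Besicovitch theorem. For real-valued motion on the line, Zhao, Zhao, Zhou and Zang \cite[Section 3.1]{zzzz} handle the truncated kernel more directly.

The proof below rests on two observations. First, if a finite set maximises the ratio of its covering cost to the harmonic number of its cardinality, then the uniform measure on it satisfies a Frostman condition. This takes one line, \eqref{frostman}, and it replaces the equilibrium measure, the annuli and the covering theorem. Second, the single inequality \eqref{compare} compares the kernel before and after a map is applied. Read in one direction it gives the upper bound from H\"older continuity. Read in the other it gives the lower bound from the negative moments of a Gaussian vector, with no second kernel and no integral to evaluate. Apart from basic measure theory and probability, we quote only Kolmogorov's continuity theorem.

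Several ingredients are borrowed. Comparing covering sums with capacities, and obtaining almost sure bounds from first moments along a sequence of scales, is the strategy of \cite{fal,bff,burrell}. The view of the kernel as the reciprocal of a covering cost is present in \cite[Section 3]{feng} and in \cite[Section 3]{zzzz}, and the latter also uses the scaling property from which we derive \eqref{compare}. Lemma \ref{lowerlem} is the classical energy method \cite[Theorem 4.27]{mope}, which was applied to these covering sums in \cite[Section 3.1]{zzzz}. The harmonic numbers come from the analysis of the greedy set cover algorithm \cite{lovasz,chvatal}, and bounding a potential by ranking points according to distance is familiar from Cartan's lemma on polynomials.

\section{Setting and Preliminaries}\label{setting}

Throughout, $m,n\in\N$, $\theta\in(0,1]$, $0<r<1$, and $E\subset\R^n$ is non-empty and compact. We write $|U|$ for the diameter of $U$, $B(z,u)$ for a closed ball, and $\mathcal{M}(E)$ for the set of Borel probability measures on $E$.

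For bounded $F\subset\R^m$ and $s\geq0$, the \emph{covering sum}
$$
S^s_{r,\theta}(F)=\inf\Big\{\sum_i|U_i|^s : F\subset\bigcup_iU_i,\ \ r\leq|U_i|\leq r^\theta\text{ for all }i\Big\}
$$
is monotone and subadditive in $F$. The \emph{lower intermediate dimension} is
$$
\lid F=\inf\Big\{s\geq0:\liminf_{r\to0}S^s_{r,\theta}(F)=0\Big\},
$$
and the \emph{upper intermediate dimension} $\uid F$ is defined in the same way with $\limsup$. Since $S^{s'}_{r,\theta}(F)\leq r^{\theta(s'-s)}S^s_{r,\theta}(F)$ whenever $s\leq s'$,
\begin{equation}\label{crit}
\begin{aligned}
\liminf_{r\to0}\frac{\log S^s_{r,\theta}(F)}{-\log r}\leq0&\implies\lid F\leq s,\\
\liminf_{r\to0}\frac{\log S^s_{r,\theta}(F)}{-\log r}\geq0&\implies\lid F\geq s,
\end{aligned}
\end{equation}
and the same holds with $\limsup$ and $\uid F$.

For $t>0$ and $0\leq s\leq t$, the kernels and capacities of \cite{bff,burrell} are
$$
\phi^{s,t}_{r,\theta}(x)=
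\begin{cases}
1&|x|<r,\\
(r/|x|)^s&r\leq|x|<r^\theta,\\
r^{\theta(t-s)+s}/|x|^t&r^\theta\leq|x|,
\end{cases}
$$
and
$$
C^{s,t}_{r,\theta}(E)=\Big(\inf_{\mu\in\mathcal{M}(E)}\iint\phi^{s,t}_{r,\theta}(x-y)\,d\mu(x)\,d\mu(y)\Big)^{-1}.
$$
The \emph{intermediate dimension profiles} $\lid^tE$ and $\uid^tE$ are the fixed points in $[0,t]$ of
$$
s\mapsto\liminf_{r\to0}\frac{\log C^{s,t}_{r,\theta}(E)}{-\log r}
\qquad\text{and}\qquad
s\mapsto\limsup_{r\to0}\frac{\log C^{s,t}_{r,\theta}(E)}{-\log r},
$$
respectively. Each map has exactly one fixed point. Indeed, it sends $[0,t]$ into itself because $r^t(1+|E|)^{-t}\leq\phi^{s,t}_{r,\theta}\leq1$ on $E-E$, and it is $(1-\theta)$-Lipschitz because $r^{(1-\theta)(s'-s)}\leq\phi^{s',t}_{r,\theta}/\phi^{s,t}_{r,\theta}\leq1$ for $s\leq s'$.

We shall express everything through one function. Given $s\in[0,m]$, let
$$
h_r(u)=\max\big\{r^s,\ u^s,\ r^{\theta(s-m)}u^m\big\}\qquad(u\geq0),
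$$
where $0^0=1$. The three terms attain the maximum on $[0,r]$, $[r,r^\theta]$ and $[r^\theta,\infty)$, respectively. For continuous $\rho:E\times E\to[0,\infty)$, put
$$
K_r(\rho)=\Big(\inf_{\mu\in\mathcal{M}(E)}\iint\frac{d\mu(x)\,d\mu(y)}{h_r(\rho(x,y))}\Big)^{-1}\in(0,\infty).
$$
The dependence of $h_r$ and $K_r$ on $s$, $m$ and $\theta$ is suppressed. We use two choices of $\rho$, namely
$$
\rho_\alpha(x,y)=|x-y|^\alpha\qquad\text{and}\qquad\rho_f(x,y)=|f(x)-f(y)|,
$$
where $0<\alpha\leq1$ and $f:E\to\R^m$ is continuous. By inspection, $\phi^{s\alpha,m\alpha}_{r^{1/\alpha},\theta}(x)=r^s/h_r(|x|^\alpha)$, and so $K_r(\rho_\alpha)=r^sC^{s\alpha,m\alpha}_{r^{1/\alpha},\theta}(E)$. The definition of the lower profile therefore gives
\begin{equation}\label{profile}
\liminf_{r\to0}\frac{\log K_r(\rho_\alpha)}{-\log r}=0\qquad\text{for }s=\frac1\alpha\lid^{m\alpha}E\in[0,m],
\end{equation}
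and the same holds with $\limsup$ and $\uid^{m\alpha}E$.

\begin{lemma}\label{hlem}
Let $s\in[0,m]$, $u\geq0$ and $a=(5\sqrt m)^m$.
\begin{enumerate}[\upshape(i)]
\item For every $z\in\R^m$,
\begin{equation}\label{ball}
S^s_{r,\theta}\big(B(z,u+r)\big)\leq a\,h_r(u).
\end{equation}
\item For every $v>0$ and $0<\varepsilon<1$,
\begin{equation}\label{compare}
\frac{h_r(u)}{h_r(v)}\leq r^{-m\varepsilon}\max\Big\{1,\frac{u}{v^{1-\varepsilon}}\Big\}^m.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $w=\max\{r,u\}$ and $\delta=\min\{w,r^\theta\}\in[r,r^\theta]$. The ball lies in a cube of side $4w$, so it is covered by at most $a(w/\delta)^m$ cubes of diameter $\delta$. Finally, $(w/\delta)^m\delta^s=h_r(u)$.

(ii) The function $h_r(u)$ is non-decreasing and $h_r(u)/u^m$ is non-increasing, so $h_r(u)\leq\max\{1,u/w\}^mh_r(w)$ for all $w>0$. Take $w=\max\{r,v\}$, for which $h_r(w)=h_r(v)$ and $w\geq r^\varepsilon v^{1-\varepsilon}$.
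\end{proof}

Lastly, for $0<\alpha<1$, \emph{index-$\alpha$ fractional Brownian motion} $B_\alpha:\R^n\to\R^m$ is the Gaussian random field with almost surely continuous paths and independent coordinates such that $B_\alpha(0)=0$ and $B_\alpha(x)-B_\alpha(y)$ has the law of $|x-y|^\alpha Z$. Here $Z$ is a standard Gaussian vector in $\R^m$.

\section{Statement and Discussion of Results}

We state the two bounds separately, since the upper one is deterministic. Recall that $f$ is \emph{$\beta$-H\"older} on $E$ if $|f(x)-f(y)|\leq M|x-y|^\beta$ for some $M$ and all $x,y\in E$.

\begin{theorem}\label{upperthm}
Let $0<\alpha\leq1$, and let $f:E\to\R^m$ be $\beta$-H\"older for every $\beta\in(0,\alpha)$. Then
$$
\lid f(E)\leq\frac1\alpha\lid^{m\alpha}E\qquad\text{and}\qquad\uid f(E)\leq\frac1\alpha\uid^{m\alpha}E.
$$
\end{theorem}

The lower bound needs only the moment condition from the classical argument for Hausdorff dimension. By a \emph{random continuous map} we mean a random element of $C(E,\R^m)$ with the uniform norm or, equivalently, a process indexed by $E$ with continuous paths.

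\begin{theorem}\label{lowerthm}
Let $0<\alpha\leq1$, and let $f:E\to\R^m$ be a random continuous map. Suppose that for each $t\in(0,m)$ there is a constant $c_t$ with
\begin{equation}\label{moment}
\Ex\,|f(x)-f(y)|^{-t}\leq c_t|x-y|^{-\alpha t}
\end{equation}
for all distinct $x,y\in E$. Then, almost surely,
$$
\lid f(E)\geq\frac1\alpha\lid^{m\alpha}E\qquad\text{and}\qquad\uid f(E)\geq\frac1\alpha\uid^{m\alpha}E.
$$
\end{theorem}

Fractional Brownian motion satisfies both hypotheses, which gives the main theorem.

\begin{theorem}[Burrell {\cite[Theorem 3.4]{burrell}}]\label{mainthm}
Let $m,n\in\N$, $\theta\in(0,1]$ and $0<\alpha<1$. If $E\subset\R^n$ is non-empty and compact and $B_\alpha:\R^n\to\R^m$ is index-$\alpha$ fractional Brownian motion, then, almost surely,
$$
\lid B_\alpha(E)=\frac1\alpha\lid^{m\alpha}E\qquad\text{and}\qquad\uid B_\alpha(E)=\frac1\alpha\uid^{m\alpha}E.
$$
\end{theorem}

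\subsection{Observations and Applications}

The general bounds of \cite{burrell} are recovered as well. Theorem \ref{upperthm} contains \cite[Theorem 3.1]{burrell}. With $\alpha=1/\gamma$, the hypothesis of \cite[Theorem 3.3]{burrell} gives $\mathbb{P}(|f(x)-f(y)|\leq u|x-y|^\alpha)\leq cu^m$ for $x\neq y$ and $u>0$. This implies \eqref{moment} with $c_t=1+c\int_1^\infty w^{-m/t}\,dw$, so that result follows from Theorem \ref{lowerthm}.

Projections are also covered. For $m<n$, let $f(x)$ consist of the first $m$ coordinates of $gx$, where $g$ is a uniformly random orthogonal matrix. Then $f$ is Lipschitz, and \eqref{moment} with $\alpha=1$ is \cite[Corollary 3.12]{mattila}. We obtain the projection theorem \cite[Theorem 5.1]{bff} for each fixed $\theta$.

Together, Lemmas \ref{upperlem} and \ref{lowerlem} reprove the comparison between covering sums and capacities in \cite[Proposition 4.2]{bff}, except that the logarithm there is now squared. This has no effect on dimensions. All our estimates hold on the closed range $0\leq s\leq m$, so we can work directly at the critical exponent in \eqref{profile}, with no approximation in $s$.

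\section{Proof of Theorem \ref{upperthm}}

\begin{lemma}\label{upperlem}
Let $s\in[0,m]$ and let $f:E\to\R^m$ be continuous. There is a constant $c$ such that, for all $0<r\leq1/2$,
$$
S^s_{r,\theta}(f(E))\leq c\,(\log r)^2K_r(\rho_f).
$$
\end{lemma}

\begin{proof}
Divide $\R^m$ into a grid of cubes of diameter $r$. For each cube that meets $f(E)$, choose a point of $E$ that is mapped into it. This gives a set $X\subset E$ of $N=O(r^{-m})$ points such that the balls $B(f(x),r)$, $x\in X$, cover $f(E)$. For $A\subset X$ put
$$
\sigma(A)=S^s_{r,\theta}\Big(\bigcup_{x\in A}B(f(x),r)\Big),
$$
and let $H_k=1+\frac12+\dots+\frac1k$, with $\sigma(\emptyset)=H_0=0$.

Choose a non-empty $Y\subset X$ that maximises $\sigma(Y)/H_{\#Y}$. Let $\lambda>0$ be the maximum and let $p=\#Y$. If $A\subset Y$ has $k$ points, then subadditivity and maximality give
\begin{equation}\label{frostman}
\sigma(A)\geq\sigma(Y)-\sigma(Y\setminus A)\geq\lambda(H_p-H_{p-k})\geq\frac{\lambda k}{p}.
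\end{equation}

Fix $x\in Y$ and list $Y$ as $y_1,\dots,y_p$ so that $u_k=\rho_f(x,y_k)$ is non-decreasing. The balls $B(f(y_j),r)$ with $j\leq k$ lie in $B(f(x),u_k+r)$. Hence $\lambda k/p\leq a\,h_r(u_k)$ by \eqref{frostman} and \eqref{ball}, and so
$$
\frac1p\sum_{y\in Y}\frac1{h_r(\rho_f(x,y))}\leq\frac a\lambda\sum_{k=1}^p\frac1k\leq\frac{aH_N}{\lambda}.
$$
Averaging over $x\in Y$, and taking the uniform measure on $Y$ in the definition of $K_r$, we get $\lambda\leq aH_NK_r(\rho_f)$. Therefore
$$
S^s_{r,\theta}(f(E))\leq\sigma(X)\leq\lambda H_N\leq aH_N^2K_r(\rho_f),
$$
and $H_N\leq1+\log N=O(|\log r|)$.
\end{proof}

Now let $f$ be as in Theorem \ref{upperthm}, and let $s\in[0,m]$ and $0<\varepsilon<1$. There is $M\geq1$ with $\rho_f\leq M\rho_\alpha^{1-\varepsilon}$. Applying \eqref{compare} with $u=\rho_f(x,y)$ and $v=\rho_\alpha(x,y)$ gives
$$
h_r(\rho_f(x,y))\leq M^mr^{-m\varepsilon}h_r(\rho_\alpha(x,y))
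$$
for $x\neq y$, and this is trivial for $x=y$. Thus $K_r(\rho_f)\leq M^mr^{-m\varepsilon}K_r(\rho_\alpha)$, and by Lemma \ref{upperlem}
$$
S^s_{r,\theta}(f(E))\leq cM^m(\log r)^2\,r^{-m\varepsilon}K_r(\rho_\alpha)\qquad(0<r\leq1/2).
$$
Take $s=\frac1\alpha\lid^{m\alpha}E$. Since $\varepsilon$ is arbitrary, \eqref{profile} and \eqref{crit} yield $\lid f(E)\leq s$. Taking $s=\frac1\alpha\uid^{m\alpha}E$ and upper limits yields $\uid f(E)\leq s$. \qed

\section{Proof of Theorem \ref{lowerthm}}

\begin{lemma}\label{lowerlem}
Let $s\in[0,m]$ and let $f:E\to\R^m$ be continuous. Then $S^s_{r,\theta}(f(E))\geq K_r(\rho_f)$.
\end{lemma}

\begin{proof}
Let $\{U_i\}$ cover $f(E)$, with $r\leq|U_i|\leq r^\theta$. We may take the $U_i$ to be closed, so the sets $A_i=f^{-1}(U_i\setminus\bigcup_{j<i}U_j)$ form a Borel partition of $E$. On $A_i\times A_i$ we have $h_r(\rho_f)\leq h_r(|U_i|)=|U_i|^s$. For any $\mu\in\mathcal{M}(E)$, the Cauchy--Schwarz inequality now gives
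$$
1=\Big(\sum_i\mu(A_i)\Big)^2\leq\sum_i|U_i|^s\cdot\sum_i\frac{\mu(A_i)^2}{|U_i|^s}\leq\sum_i|U_i|^s\cdot\iint\frac{d\mu(x)\,d\mu(y)}{h_r(\rho_f(x,y))}.
$$
Take the infimum over measures and over covers.
\end{proof}

Now let $f$ be as in Theorem \ref{lowerthm}, and let $s\in[0,m]$, $0<\varepsilon<1$ and $t=m(1-\varepsilon)$. For $x\neq y$, we apply \eqref{compare} with the roles exchanged, that is, with $u=\rho_\alpha(x,y)$ and $v=\rho_f(x,y)$. By \eqref{moment}, $v>0$ almost surely and
$$
\Ex\,\frac{h_r(\rho_\alpha(x,y))}{h_r(\rho_f(x,y))}\leq r^{-m\varepsilon}\big(1+u^m\,\Ex\,v^{-t}\big)\leq b\,r^{-m\varepsilon},\qquad\text{where }b=1+c_t|E|^{\alpha m\varepsilon}.
$$
The final bound is trivial for $x=y$. Note that $K_r(\rho_f)^{-1}$ is a random variable: it depends continuously on $f$, because $1/h_r$ is uniformly continuous. By Tonelli's theorem,
$$
\Ex\,\frac1{K_r(\rho_f)}\leq\inf_{\mu\in\mathcal{M}(E)}\iint\Ex\,\frac{1}{h_r(\rho_f(x,y))}\,d\mu(x)\,d\mu(y)\leq\frac{b\,r^{-m\varepsilon}}{K_r(\rho_\alpha)}.
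$$
By Markov's inequality, the bound $K_r(\rho_f)\geq r^{(m+1)\varepsilon}K_r(\rho_\alpha)$ fails with probability at most $b\,r^\varepsilon$. By the Borel--Cantelli lemma, it almost surely holds at $r=2^{-k}$ for all large $k$.

Changing $r$ by a factor of at most $2$ changes each of the three terms in $h_r$, and hence $K_r$, by a factor of at most $2^m$. Rounding $r$ up to a power of $2$ and using Lemma \ref{lowerlem}, we conclude that almost surely
$$
S^s_{r,\theta}(f(E))\geq K_r(\rho_f)\geq4^{-m}r^{(m+1)\varepsilon}K_r(\rho_\alpha)
$$
for all sufficiently small $r$. Take $s=\frac1\alpha\lid^{m\alpha}E$, which is not random, and let $\varepsilon\to0$ along a sequence. Then \eqref{profile} and \eqref{crit} yield $\lid f(E)\geq s$ almost surely. Taking $s=\frac1\alpha\uid^{m\alpha}E$ and upper limits yields $\uid f(E)\geq s$ almost surely. \qed

\section{Proof of Theorem \ref{mainthm}}

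A standard Gaussian vector $Z$ in $\R^m$ has $\Ex|Z|^p<\infty$ for every $p>-m$. For such $p$ and $x\neq y$,
\begin{equation}\label{gauss}
\Ex\,|B_\alpha(x)-B_\alpha(y)|^p=|x-y|^{\alpha p}\,\Ex|Z|^p.
\end{equation}
The negative values of $p$ give \eqref{moment}, so Theorem \ref{lowerthm} provides the lower bounds.

Kolmogorov's continuity theorem \cite[Theorem 3.23]{kallenberg} states that if a process $f:\R^n\to\R^m$ with continuous paths satisfies $\Ex|f(x)-f(y)|^p\leq c|x-y|^{n+q}$ for some $c,p,q>0$ and all $x,y$, then almost surely it is $\beta$-H\"older on bounded sets for every $\beta\in(0,q/p)$. Apply this to \eqref{gauss} with $q=\alpha p-n$, and let $p\to\infty$ through the integers. It follows that almost surely $B_\alpha$ is $\beta$-H\"older on $E$ for every $\beta\in(0,\alpha)$, so Theorem \ref{upperthm} provides the upper bounds. \qed

\end{document}
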